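\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FR}{\mathcal{FR}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Lop}{L^{\mathrm{op}}}

\subjclass[2020]{20M10, 20M18, 20M05, 20M07}
\keywords{expansion, restriction monoid, inverse monoid, partial action, premorphism, variety of monoids}

\title[Expansions with respect to arbitrary identities]{Two-sided expansions of monoids\\ with respect to arbitrary identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

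\begin{document}

\begin{abstract}
Let $\FR_R(M)$ and $\FI_R(M)$ be the two-sided restriction monoid and the inverse monoid that are universal for the premorphisms from a monoid $M$ satisfying a set $R$ of identities. Kudryavtseva proved that $\FR_R(M)$ is the partial action product $E(\FI_R(M))\rtimes M$, provided that the identities are \emph{admissible}. We remove this hypothesis and coordinatize $\FR_R(M)$ in terms of $\FI_R(M)$ and $M$ for all $R$ and $M$.

We then characterize, by conditions on the identities implied by $R$, the sets $R$ for which $\FR_R(M)$ is always a partial action product, and the sets for which it is always $F$-restriction. The second class is strictly contained in the first one. Membership of a finite set of identities in either class is shown to be undecidable.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{prefix expansion} of a group $G$ \cite{BR,Sz} is the inverse monoid which is universal for the partial actions of $G$ \cite{KL}. Kudryavtseva \cite{K19} carried this universal property over to monoids. Given a monoid $M$ and a set $R$ of identities, she defined the two-sided restriction monoid $\FR_R(M)$ and the inverse monoid $\FI_R(M)$, each universal for the premorphisms from $M$ that satisfy $R$. Her main result \cite[Theorem 6.7]{K19} identifies $\FR_R(M)$ with an $F$-restriction partial action product:
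\begin{equation}\label{eq:old}
\FR_R(M)\simeq E(\FI_R(M))\rtimes M .
\end{equation}
It contains the description of the free restriction monoid by Fountain, Gomes and Gould \cite{FGG}. Its only hypothesis is that the identities be \emph{admissible}, that is, valid for all monoid morphisms. This excludes, for instance, partial actions by commuting maps.

Kudryavtseva and Lemut Furlani \cite[Section 4]{KLF} later showed that the projections of a restriction monoid given by any presentation can be identified with the idempotents of its universal inverse monoid. Combined with the structure theorem of Cornock and Gould \cite{CG}, this gives a decomposition like \eqref{eq:old} for every restriction monoid that is known to be \emph{proper}. The theorem of \cite{CG} was itself extended to proper extensions in \cite{DKK}. Without admissibility, however, $\FR_R(M)$ need not be proper. Two questions thus remain: what replaces \eqref{eq:old} in general, and for which $R$ does a decomposition as a partial action product persist? We answer both of them, for arbitrary sets of identities.

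Theorem \ref{th:coord} shows that the elements of $\FR_R(M)$ are always pairs, consisting of an idempotent $e$ of $\FI_R(M)$ and a class of an equivalence $\theta_e$ on a subset of $M$. The generating pairs of $\theta_e$ are read off from $R$, and for admissible $R$ all of them are trivial, which gives \eqref{eq:old}. The theorem holds for arbitrary defining relations. Its proof is short, and uses the result of \cite{KLF} and a cover in the style of McAlister and Reilly \cite{MR}. For related descriptions of semigroups as quotients of semidirect products, see \cite{CDEGZ}.

The second question takes more work. Erasing the projections from $R$ leaves a set of monoid identities, which defines a variety $\V_R$. The acting monoid in a decomposition of $\FR_R(M)$ has to be $M_R$, the largest quotient of $M$ in $\V_R$. Theorem \ref{th:proper}, our main result, determines when
$$
\FR_R(M)\simeq E(\FI_R(M))\rtimes M_R\quad\text{for every monoid } M.
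$$
For non-trivial $\V_R$ the answer is as follows. Whenever $\V_R$ satisfies $u=v$, the set $R$ must force the values of a premorphism at $u$ and $v$ to be compatible, and its value at $u$ to lie below its value at some word having $v$ as a factor. If the identities of $\V_R$ preserve first letters (resp.\ last letters), the same is required with `prefix' (resp.\ `suffix') in place of `factor'. Theorem \ref{th:F} determines when all $\FR_R(M)$ are $F$-restriction: this happens exactly when the maximum elements of the $\sigma$-classes are given by $k$-th powers, for a single $k$ depending only on $R$. Both criteria are in the spirit of Mal'cev conditions, and their necessity is proved by testing on suitable generic monoids. Theorem \ref{th:undec} shows that neither can be replaced by an algorithmic test.

Section \ref{s:prelim} collects the background, and Section \ref{s:ident} sets up the expansions without the admissibility assumption. The main results are stated in Section \ref{s:main} and proved in Section \ref{s:proof}. Section \ref{s:special} treats balanced identities, examples and undecidability.

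\section{Preliminaries}\label{s:prelim}

\subsection{Restriction monoids}
The facts in this subsection and the next can be found in \cite{CG,DKK,K19}. A \emph{restriction monoid} (a birestriction monoid in \cite{KLF}) is a monoid $S$ with unary operations $^+$ and $^*$ such that
\begin{gather*}
x^+x=x,\quad x^+y^+=y^+x^+,\quad (x^+y)^+=x^+y^+,\quad xy^+=(xy)^+x,\quad (x^+)^*=x^+,\\
xx^*=x,\quad x^*y^*=y^*x^*,\quad (xy^*)^*=x^*y^*,\quad x^*y=y(xy)^*,\quad (x^*)^+=x^*.
\end{gather*}
Morphisms and congruences respect all the operations. The elements $s^+$ form the semilattice $P(S)$ of \emph{projections}. We have $(st)^+=(st^+)^+$ and $(es)^+=es^+$ for $s,t\in S$ and $e\in P(S)$. An inverse monoid is a restriction monoid with $s^+=ss^{-1}$ and $s^*=s^{-1}s$, and its projections form its semilattice $E(S)$ of idempotents. Any monoid is a \emph{reduced} restriction monoid, with $s^+=s^*=1$.

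We write $s\leq t$ if $s=s^+t$, or equivalently if $s\in P(S)t$. This partial order is respected by all the operations. The elements $s$ and $t$ are \emph{compatible}, written $s\sim t$, if $t^+s=s^+t$ and $st^*=ts^*$. We will use the implication
\begin{equation}\label{eq:down}
s\leq s',\ \ t\leq t',\ \ s'\sim t'\quad\Longrightarrow\quad s\sim t.
\end{equation}

The least congruence identifying all projections is denoted by $\sigma$. It contains $\leq$ and $\sim$. The monoid $S$ is \emph{proper} if $\sigma$ equals $\sim$, and \emph{$F$-restriction} if each $\sigma$-class has a maximum element. By \eqref{eq:down}, $F$-restriction monoids are proper.

The \emph{Munn representation} sends $s\in S$ to the partial bijection $e\mapsto (se)^+$, $e\leq s^*$, of $P(S)$. It is a morphism from $S$ to an inverse monoid, and it is injective on $P(S)$.

\subsection{Premorphisms and partial action products}
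A \emph{premorphism} from a monoid $M$ to a restriction monoid is a map $\varphi$ with $\varphi(1)=1$ and $\varphi(m)\varphi(n)\leq\varphi(mn)$ for all $m,n\in M$.

Let $E$ be a semilattice with a top element. Suppose that $m\mapsto\varphi_m$ is a premorphism from $M$ to the symmetric inverse monoid on $E$, and that each $\varphi_m$ is an isomorphism between non-empty order ideals. The \emph{partial action product} $E\rtimes M$ consists of the pairs $(e,m)$ with $e\in\operatorname{ran}\varphi_m$, and has the operations
$$
(e,m)(f,n)=(\varphi_m(\varphi_m^{-1}(e)f),mn),\quad (e,m)^*=(\varphi_m^{-1}(e),1),\quad (e,m)^+=(e,1).
$$

\begin{theorem}[Cornock and Gould \cite{CG}, in the form of \cite{K15}]\label{th:CG}
The product $E\rtimes M$ is a proper restriction monoid, and $(E\rtimes M)/\sigma\simeq M$. Conversely, if $S$ is proper, then $s\mapsto(s^+,s\sigma)$ is an isomorphism from $S$ onto $P(S)\rtimes S/\sigma$. Here a $\sigma$-class acts on $e$ if it contains an element $s$ with $e\leq s^*$, and then it takes $e$ to $(se)^+$.
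\end{theorem}

\subsection{Completely regular varieties of monoids}
Let $L$ be the two-element left zero semigroup with an identity adjoined, and $\Lop$ its dual. If $L$ satisfies a monoid identity $u=v$ and $u$ begins with a letter $x$, then so does $v$. To see this, send $x$ to one left zero and all other letters to the other. Dually, the identities of $\Lop$ preserve last letters.

A word over a finite alphabet $Y$ is \emph{full} if it contains every letter of $Y$. Green's relations are denoted by $\mathcal L$, $\mathcal R$ and $\mathcal H$.

\begin{lemma}\label{lem:cr}
Let $\V$ be a variety of monoids satisfying $x=x^{N+1}$, where $N\geq1$, and let $F$ be its free object on a finite set $Y$.
\begin{enumerate}
\item $F$ has a completely simple minimum ideal $J$, which contains the values of all full words. In particular, $gw\mathrel{\mathcal L}w\mathrel{\mathcal R}wg$ for $w\in J$ and $g\in F$.
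\item If $L\notin\V$, then $J$ is one $\mathcal R$-class. If $\Lop\notin\V$, then $J$ is one $\mathcal L$-class. If both conditions hold, then $J$ is a group, whose identity is $w^N$ for every $w\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Clifford's theorem \cite[Chapter 4]{H}, $F$ is a semilattice of completely simple semigroups. Full words lie in the least component, which gives (1). Each $\mathcal H$-class of $J$ contains an idempotent, and two distinct $\mathcal L$-related idempotents form, together with $1$, a copy of $L$. This and the dual observation give (2).
\end{proof}

\section{Identities and expansions}\label{s:ident}

\subsection{Relations over a monoid}
A \emph{term} over a monoid $M$ is an element of the free restriction monoid on the symbols $\fl m$, $m\in M$. For a term $p$, let $\bar p$ be its value in the reduced restriction monoid $M$ under $\fl m\mapsto m$. Thus $\bar p$ is obtained by erasing the projections in $p$ and multiplying what remains. We regard $p\leq q$ and $p\sim q$ as abbreviations for the equalities that define them.

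\begin{definition}
Let $\Sigma$ be a set of pairs of terms over $M$. By $\FR(M;\Sigma)$ we denote the restriction monoid with generators $\fl m$, $m\in M$, and relations
$$
\fl 1=1,\qquad \fl m\fl n\leq\fl{mn}\ \ (m,n\in M),\qquad p=q\ \ ((p,q)\in\Sigma).
$$
By $\FI(M;\Sigma)$ we denote the inverse monoid with the same presentation. We let $\theta$ be the congruence on $M$ generated by the pairs $(\bar p,\bar q)$ with $(p,q)\in\Sigma$.
\end{definition}

The value of a term $p$ is written as $p$ in $\FR(M;\Sigma)$ and as $[p]$ in $\FI(M;\Sigma)$. The generators of the latter monoid are written as $[m]$. Any presentation of a restriction monoid on a set $A$ is covered by this definition: take $M=A^*$ and add the relations $\fl u\fl v=\fl{uv}$.

\begin{lemma}\label{lem:sigma}
Let $S=\FR(M;\Sigma)$.
\begin{enumerate}
\item $p\leq\fl{\bar p}$ in $S$ for every term $p$.
\item $\fl m\mathrel\sigma\fl n$ if and only if $m\mathrel\theta n$, and $S/\sigma\simeq M/\theta$.
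\item $S$ is proper if and only if $m\mathrel\theta n$ implies $\fl m\sim\fl n$.
\item $S$ is $F$-restriction if and only if every $\theta$-class contains an element $n$ such that $\fl m\leq\fl n$ for all $m$ in this class.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction on $p$. By (1), the map $m\mapsto\fl m\sigma$ is a monoid morphism onto $S/\sigma$, and its kernel contains $\theta$. Conversely, $\fl m\mapsto m\theta$ respects the defining relations of $S$. It therefore extends to a morphism onto the reduced restriction monoid $M/\theta$, whose kernel contains $\sigma$. This proves (2). Parts (3) and (4) follow from (1), (2) and \eqref{eq:down}.
\end{proof}

\subsection{Identities}
Fix a countably infinite alphabet $X$, and denote the empty word by $1$. Following \cite{K19}, an \emph{identity} is an equality $p=q$ of terms over $X^*$. A monoid morphism $f$ acts on terms by $\fl m\mapsto\fl{f(m)}$. A premorphism $\varphi$ from $M$ \emph{satisfies} $p=q$ if, for every morphism $f\colon X^*\to M$, the terms $f(p)$ and $f(q)$ take the same value under $\fl m\mapsto\varphi(m)$.

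For an arbitrary set $R$ of identities we put
$$
R(M)=\{(f(p),f(q))\colon (p=q)\in R,\ f\colon X^*\to M\text{ a morphism}\},
$$
$$
\FR_R(M)=\FR(M;R(M)),\qquad \FI_R(M)=\FI(M;R(M)).
$$
For admissible $R$ these are the monoids of \cite{K19}. Every premorphism from $M$ satisfying $R$ extends to a morphism from $\FR_R(M)$. Every monoid morphism $f\colon M\to M'$ induces a morphism
\begin{equation}\label{eq:functor}
\FR_R(M)\to\FR_R(M'),\qquad \fl m\mapsto\fl{f(m)}.
\end{equation}
We say that $R$ \emph{implies} $p=q$ if all premorphisms satisfying $R$ satisfy $p=q$. By the two properties just stated, this happens exactly when $p$ and $q$ are equal in $\FR_R(X^*)$.

Let $\V_R$ be the variety of monoids defined by the identities $\bar p=\bar q$, where $p=q$ runs through $R$. For $\Sigma=R(M)$, the monoid $M_R=M/\theta$ is the largest quotient of $M$ in $\V_R$. An admissible identity $p=q$ is satisfied by the identity map of $X^*$, so that $\bar p$ and $\bar q$ are the same word. Hence $M_R=M$ for admissible $R$.

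\begin{definition}
For $u,v\in X^*$ we write $u\equiv v$ if $\V_R$ satisfies $u=v$, and $u\preceq v$ if $R$ implies $\fl u\leq\fl v$.
\end{definition}

On a free monoid, $\equiv$ is the congruence $\theta$. The relation $\preceq$ is a preorder contained in $\equiv$, by Lemma \ref{lem:sigma}(2). It is preserved by substitutions, and in particular by deleting letters. It need not be preserved by multiplication.

\section{The main results}\label{s:main}

\subsection{The coordinatization}
Let $S=\FR(M;\Sigma)$, $I=\FI(M;\Sigma)$ and $E=E(I)$, and let $\psi\colon S\to I$ be the morphism $p\mapsto[p]$. The next fact is due to \cite{K19} for admissible identities and to \cite[Section 4]{KLF} in general. We include a short proof.

\begin{lemma}\label{lem:proj}
The morphism $\psi$ restricts to an isomorphism $P(S)\to E$.
\end{lemma}

\begin{proof}
The Munn representation of $S$ takes values in an inverse monoid, so it factors through $\psi$. Hence $\psi$ is injective on $P(S)$. The set $\psi(P(S))$ contains $1$ and is closed under the maps $e\mapsto(e[m])^*=[m]^{-1}e[m]$ and $e\mapsto([m]e)^+=[m]e[m]^{-1}$. So it contains $w^{-1}w$ for all $w\in I$.
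\end{proof}

As in \cite{K19}, we denote the inverse isomorphism by $e\mapsto D_e$. Composing $m\mapsto[m]$ with the Munn representation of $I$ gives the partial action product
$E\rtimes M=\{(e,m)\colon e\leq[m]^+\}$,
in which
\begin{equation}\label{eq:ops}
(e,m)(f,n)=(e([m]f)^+,mn),\quad (e,m)^*=((e[m])^*,1),\quad (e,m)^+=(e,1).
\end{equation}

\begin{definition}
For $e\in E$ put $M_e=\{m\in M\colon e\leq[m]^+\}$. Let $\theta_e$ be the equivalence on $M_e$ generated by the pairs
\begin{equation}\label{eq:edges}
(a\bar pb,\ a\bar qb),\quad\text{where }(p,q)\in\Sigma,\ \ a,b\in M\ \text{ and }\ e\leq([a][p][b])^+.
\end{equation}
\end{definition}

Both entries of such a pair belong to $M_e$, because $[a][p][b]=[a][q][b]$ lies below $[a\bar pb]$ and $[a\bar qb]$.

\begin{theorem}\label{th:coord}
Let $M$ be a monoid and $\Sigma$ any set of pairs of terms over $M$. The formulas \eqref{eq:ops}, applied to representatives, define a restriction monoid on the set
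$$
\{(e,m\theta_e)\colon e\in E(\FI(M;\Sigma)),\ m\in M_e\},
$$
and $(e,m\theta_e)\mapsto D_e\fl m$ is an isomorphism from it onto $\FR(M;\Sigma)$. In particular, this describes $\FR_R(M)$ for every set $R$ of identities.
\end{theorem}

If $R$ is admissible, or more generally if $M\in\V_R$, then each $\theta_e$ is the equality relation and we obtain \eqref{eq:old}.

\subsection{Partial action products and the $F$-restriction property}
Consider the following conditions on a set $R$ of identities.
\begin{enumerate}
\item[(P1)] If $u\equiv v$, then $R$ implies $\fl u\sim\fl v$.
\item[(P2)] If $u\equiv v$ and $\V_R$ is non-trivial, then $u\preceq avb$ for some words $a,b$.
\item[(P3)] If $u\equiv v$ and $L\in\V_R$, then $u\preceq vb$ for some word $b$.
\item[(P4)] If $u\equiv v$ and $\Lop\in\V_R$, then $u\preceq av$ for some word $a$.
\end{enumerate}
After deleting letters, we may always assume that $a$ and $b$ involve only letters of $uv$.

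\begin{theorem}\label{th:proper}
For any set $R$ of identities the following statements are equivalent:
\begin{enumerate}
\item for every monoid $M$, $\FR_R(M)$ is isomorphic to a partial action product $E(\FI_R(M))\rtimes M_R$;
\item $\FR_R(M)$ is proper for every monoid $M$;
\item $\FR_R(M)$ is proper for every finitely generated one-relation monoid $M$;
\item $R$ satisfies \textup{(P1)--(P4)}.
\end{enumerate}
When they hold, a class of $\theta$ acts as the union, over its elements $m$, of the maps $e\mapsto[m]e[m]^{-1}$, $e\leq[m]^*$, and the isomorphism takes $\fl m$ to $([m]^+,m\theta)$.
\end{theorem}

\begin{theorem}\label{th:F}
For any set $R$ of identities the following statements are equivalent:
\begin{enumerate}
\item $\FR_R(M)$ is $F$-restriction for every monoid $M$;
\item there is $k\geq0$ such that $R$ implies $\fl x\leq\fl{x^k}$, where $x$ is a letter, and $R$ implies $\fl{u^k}=\fl{v^k}$ whenever $u\equiv v$.
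\end{enumerate}
When they hold, $\fl{m^k}$ is the maximum element of the $\sigma$-class of $\fl m$.
\end{theorem}

By transitivity, the last condition in (2) need only be checked for the pairs $(yuz,yvz)$, where $u=v$ runs through a basis of identities of $\V_R$ and $y,z$ are new letters.

\section{Proofs of the main results}\label{s:proof}

\subsection{Proof of Theorem \ref{th:coord}}
Regard $M$ as reduced. Then
$$
T=\{(s,m)\in S\times M\colon s\leq\fl m\}
$$
is a restriction submonoid of $S\times M$. By Lemma \ref{lem:proj}, the map $(s,m)\mapsto(\psi(s)^+,m)$ is a bijection $T\to E\rtimes M$, with inverse $(e,m)\mapsto(D_e\fl m,m)$. If it takes $(s,m)$ and $(t,n)$ to $(e,m)$ and $(f,n)$, then $\psi(s)=e[m]$. Hence $\psi(st)^+=e([m]f)^+$ and $\psi(s^*)=(e[m])^*$, so the bijection is an isomorphism.

Call $(s,a\bar pb)$ and $(s,a\bar qb)$ \emph{linked} if $(p,q)\in\Sigma$, $a,b\in M$ and $s\leq\fl a\,p\,\fl b$. Both lie in $T$, by Lemma \ref{lem:sigma}(1). The elements below a given $r\in S$ are the $D_er$ with $e\leq\psi(r)^+$, and $(D_er)^+=D_e$. Thus linked pairs correspond exactly to the pairs $(e,a\bar pb)$, $(e,a\bar qb)$ given by \eqref{eq:edges}. Let $\approx$ be the equivalence on $T$ generated by the linked pairs. It suffices to show that $\approx$ is a congruence and that the first projection induces an isomorphism $\pi\colon T/{\approx}\to S$.

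If $s\leq\fl a\,p\,\fl b$ and $(t,c)\in T$, then $st\leq\fl a\,p\,\fl{bc}$ and $ts\leq\fl{ca}\,p\,\fl b$. So multiplication on either side preserves linked pairs. Linked elements also have equal images under $^+$ and $^*$. Hence $\approx$ is a congruence, and $\pi$ is a well-defined morphism.

The map $m\mapsto(\fl m,m)$ is a premorphism to $T$, under which a term $p$ takes the value $(p,\bar p)$. For $(p,q)\in\Sigma$ the values of $p$ and $q$ are linked. We therefore get a morphism $\eta\colon S\to T/{\approx}$ taking each $p$ to the class of $(p,\bar p)$, and $\pi\eta$ is the identity map. If $(s,m)\in T$ and the term $p$ represents $s$, then $(s,m)$ is the value of $p^+\fl m$. So $\eta$ is surjective, and $\pi$ is an isomorphism. \qed

\subsection{Proof of Theorem \ref{th:proper}: necessity of the conditions}
The equivalence of (1) and (2), and the last assertion of the theorem, follow from Theorem \ref{th:CG} and Lemmas \ref{lem:sigma}(2) and \ref{lem:proj}. The implication (2) $\Rightarrow$ (3) is trivial. We now prove (3) $\Rightarrow$ (4).

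Let $u\equiv v$. Take new letters $s,t$, put $U=sut$ and $V=svt$, and let $Y$ be the set of letters of $UV$. Let $Y'\subset X$ be a disjoint copy of $Y$, and $U',V'$ the copies of $U,V$. Consider
$$
M=\langle\, Y\cup Y'\mid V=V'\,\rangle
$$
and the morphism $\nabla\colon M\to X^*$ that erases the primes. In $M$ we have $U\mathrel\theta V=V'\mathrel\theta U'$. Since $\FR_R(M)$ is proper, $\fl U\sim\fl V$. Applying $\nabla$ by means of \eqref{eq:functor} and deleting $s$ and $t$, we obtain (P1).

We also have $\fl U\sim\fl{U'}$. For $e=[U]^+[U']^+$ this gives $D_e\fl U=D_e\fl{U'}$, so $U\mathrel{\theta_e}U'$ by Theorem \ref{th:coord}. Each pair \eqref{eq:edges} is represented by two $\equiv$-related words over $Y\cup Y'$. Hence there is a sequence of words
$$
U=w_0,\ w_1,\ \dots,\ w_l=U'
$$
representing elements of one $\theta_e$-class, in which neighbouring words either are $\equiv$-related or differ by a \emph{switch}, that is, by exchanging one factor $V$ for $V'$ or conversely. By Theorem \ref{th:coord}, $D_e\fl U=D_e\fl{w_i}$. The morphism induced by $\nabla$ takes $D_e$ to $\fl U^+$, and therefore
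\begin{equation}\label{eq:fold}
U\preceq\nabla(w_i)\quad\text{for all } i.
\end{equation}

If $\V_R$ is non-trivial, then $U\not\equiv U'$, as one sees by deleting all letters except $s$. So the sequence contains a switch, and some $\nabla(w_i)$ has the factor $V$. Deleting $s$ and $t$ in \eqref{eq:fold} gives (P2).

If $L\in\V_R$, then $\equiv$ preserves first letters. Since $U$ and $U'$ begin with different letters, some switch changes the first letter. So some $\nabla(w_i)$ has the prefix $V$, which gives (P3). Condition (P4) is dual.

\subsection{Proof of Theorem \ref{th:proper}: sufficiency of the conditions}
Assume (P1)--(P4). If $\V_R$ is trivial, then $R$ implies $\fl x\sim\fl y$ for distinct letters $x,y$, and Lemma \ref{lem:sigma}(3) applies. For the rest of the proof let $\V_R$ be non-trivial.

Since compatibility is not transitive, (P1) cannot be applied step by step along a derivation of $m\mathrel\theta n$. We will instead move upwards from both ends until a single application of (P1) is enough.

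Let $Y\subset X$ be finite and $\rho$ a congruence on $Y^*$. A \emph{chain} is a finite sequence of words over $Y$ in which neighbouring words are related by $\rho$ or by $\equiv$. Being joined by a chain is a congruence $\kappa$ on $Y^*$. Let $\sqsubseteq$ be the preorder on $Y^*$ generated by $\rho$ and $\preceq$. It is contained in $\kappa$. We write $w\rightsquigarrow z$ if $w\sqsubseteq w'\equiv z$ for some $w'\in Y^*$.

\begin{proposition}\label{prop:target}
Every $\kappa$-class $K$ contains a word $z$ such that $w\rightsquigarrow z$ for all $w\in K$.
\end{proposition}

Let us first deduce statement (2). Suppose that $m\mathrel\theta n$ in a monoid $M$. There are words $u_i\equiv v_i$ and morphisms $f_i\colon X^*\to M$, $1\leq i\leq r$, such that
$$
m=f_1(u_1),\qquad f_i(v_i)=f_{i+1}(u_{i+1})\ \ (1\leq i<r),\qquad f_r(v_r)=n.
$$
Rename letters so that different pairs use disjoint alphabets. The $f_i$ then combine into one morphism $f\colon Y^*\to M$ with $Y$ finite. For $\rho=\ker f$ we have $u_1\mathrel\kappa v_r$. By Proposition \ref{prop:target}, there are words $w\equiv w'$ with $u_1\sqsubseteq w$ and $v_r\sqsubseteq w'$. Using (P1), we get
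$$
\fl m\leq\fl{f(w)}\sim\fl{f(w')}\geq\fl n .
$$
So $\fl m\sim\fl n$ by \eqref{eq:down}, and $\FR_R(M)$ is proper by Lemma \ref{lem:sigma}(3).

It remains to prove Proposition \ref{prop:target}. We put $F=Y^*/{\equiv}$, and distinguish two cases according to whether $\V_R$ is \emph{completely regular}, that is, satisfies $x=x^{N+1}$ for some $N\geq1$.

\subsection{The case where $\V_R$ is not completely regular}
Fix distinct letters $s,t\notin Y$. Call $(a,b)\in Y^*\times Y^*$ a \emph{padding} if
\begin{equation}\label{eq:pad}
a\,svt\,b\equiv svt\quad\text{for some } v\in K.
\end{equation}

\begin{lemma}\label{lem:pad1}
For all $w,z\in K$ there are paddings $(a_1,b_1),\dots,(a_r,b_r)$, $r\geq0$, such that $w\sqsubseteq a_r\cdots a_1\,z\,b_1\cdots b_r$.
\end{lemma}

\begin{proof}
We use induction along a chain from $w$ to $z$. Suppose that $w\sqsubseteq cud$ and that $v$ follows $u$ in the chain. If $u\mathrel\rho v$, then $w\sqsubseteq cvd$. If $u\equiv v$, then (P2) gives $sut\preceq a\,svt\,b$ for some words $a,b$ over $Y\cup\{s,t\}$. Deleting all letters except $s$, we get $s\equiv s^{j+1}$, where $j$ is the number of occurrences of $s$ in $ab$. Since $\V_R$ is not completely regular, $j=0$. Likewise $t$ does not occur in $ab$. As $a\,svt\,b\equiv sut\equiv svt$, the pair $(a,b)$ is a padding. Substituting $c$ for $s$ and $d$ for $t$ gives $w\sqsubseteq cud\preceq ac\,v\,db$.
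\end{proof}

\begin{lemma}\label{lem:pad2}
There is $z\in K$ such that $azb\equiv z$ for every padding $(a,b)$.
\end{lemma}

\begin{proof}
This is clear if $(1,1)$ is the only padding. Otherwise, by left-right symmetry, we may assume that the first entry of some padding contains a letter $x$. Deleting the other letters of $Y$ from \eqref{eq:pad} yields
$$
x^j\,sx^it\,x^l\equiv sx^it,\quad\text{where } j\geq1.
$$
Putting $s=t=1$, we see that $x^N\equiv x^{2N}$ for some $N\geq1$. Substituting an idempotent for both $x$ and $t$, we see that
\begin{equation}\label{eq:semicentral}
\epsilon g\epsilon=g\epsilon\quad\text{for all } g\in F\text{ and all idempotents }\epsilon\in F.
\end{equation}

Let $C\subseteq Y$ be the set of letters that occur in paddings. For each padding $(a,b)$, \eqref{eq:pad} gives $avb\in K$ for some $v\in K$, and so $aKb\subseteq K$. Composing finitely many paddings, we find words $A,B$ such that $AKB\subseteq K$ and the set of letters of $AB$ is $C$. Choose $w\in K$ and put $z=A^NwB^N\in K$.

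We claim that $z\in FgF$ for all $g\in C^*$. Let $\epsilon=A^NB^N\in F$. Applying \eqref{eq:semicentral} to the idempotent $B^N$, we find that $\epsilon^2=\epsilon$ and $z=\epsilon wB^N$ in $F$. By \eqref{eq:semicentral} again, $g\mapsto g\epsilon$ is a monoid morphism $F\to\epsilon F\epsilon$. It takes $A^NB^N$ to the identity. In a periodic monoid every factor of the identity is a unit, so this morphism takes each letter of $C$, and thus each $g\in C^*$, to a unit. Hence $\epsilon\in Fg\epsilon$, and the claim follows.

Now let $(a,b)$ be a padding. Deleting from \eqref{eq:pad} the letters of $Y\setminus C$, we obtain $a\,sgt\,b\equiv sgt$ for some $g\in C^*$. By the claim, $z\equiv cgd$ for some words $c,d$. Substituting them for $s$ and $t$ gives $azb\equiv z$.
\end{proof}

Lemmas \ref{lem:pad1} and \ref{lem:pad2} prove Proposition \ref{prop:target} in this case.

\subsection{The case where $\V_R$ is completely regular}
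Let $x\equiv x^{N+1}$, where $N\geq1$. The next lemma takes the place of (P3) and (P4) when both are vacuous.

\begin{lemma}\label{lem:clifford}
Suppose that $L,\Lop\notin\V_R$, and let $x,y$ be distinct letters. There are $c,d\in\{x,y\}^*$ such that $xy\preceq cyd$ and $c(xy)^N\equiv(xy)^N$.
\end{lemma}

\begin{proof}
All words in this proof are over $\{x,y\}$. If $xy\preceq yd$ for some $d$, take $c=1$. Assume that there is no such $d$. By Lemma \ref{lem:cr}, the minimum ideal $G$ of $\{x,y\}^*/{\equiv}$ is a group with identity $\epsilon=(xy)^N$. We have $g\epsilon=\epsilon g\epsilon=\epsilon g$ for all $g$, so $h(g)=g\epsilon$ defines a monoid morphism $h\colon\{x,y\}^*\to G$. Put
$$
H=\{h(c)\colon xy\preceq c\,xy\,d\ \text{ for some word } d\}.
$$

We show that $H$ is a subgroup of $G$. It contains $\epsilon$. Let $xy\preceq c_i\,xy\,d_i$ for $i=1,2$. By our assumption, the word $c_2\,xy\,d_2$ has the form $xw$. Since $xw\equiv xy$, we have $h(w)=h(y)$. So the substitution $\gamma$ that fixes $x$ and takes $y$ to $w$ satisfies $h\gamma=h$. Moreover,
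$$
xy\preceq xw\preceq\gamma(c_1)\,xw\,\gamma(d_1)=\gamma(c_1)c_2\,xy\,d_2\gamma(d_1).
$$
Therefore $h(c_1)h(c_2)\in H$. As $G$ has finite exponent, $H$ is a subgroup.

Apply (P2) to $xy\equiv(xy)^Nx(xy)^Ny$. We obtain $xy\preceq a(xy)^Nx(xy)^Nyb$. On the right-hand side, the factor $xy$ follows each of the prefixes $a$ and $a(xy)^Nx$. So $h(a)$ and $h(a)h(x)$ belong to $H$, and hence so does $h(x)^{-1}$. This means that $xy\preceq c_0\,xy\,d$ with $h(c_0x)=\epsilon$. Take $c=c_0x$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $u\mathrel\rho u'$, where $u,u'$ are full words whose values in $F$ are $\mathcal L$-related or $\mathcal R$-related. If $w\rightsquigarrow u$, then $w\rightsquigarrow u'$.
\end{lemma}

\begin{proof}
Let $w\sqsubseteq w_1\equiv u$. It is enough to find $a,b\in Y^*$ with
\begin{equation}\label{eq:goal}
w_1\preceq aub\quad\text{and}\quad au'b\equiv u',
\end{equation}
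because then $w\sqsubseteq aub\mathrel\rho au'b\equiv u'$. By Lemma \ref{lem:cr}(2), one of the following cases occurs.

\emph{Case 1: $L\in\V_R$ and $u\mathrel{\mathcal L}u'$.} By (P3), $w_1\preceq ub$ for some $b$. Then $ub\equiv u$. Since $u'\in Fu$, also $u'b\equiv u'$. So \eqref{eq:goal} holds with $a=1$.

\emph{Case 2: $\Lop\in\V_R$ and $u\mathrel{\mathcal R}u'$.} This is dual, using (P4).

\emph{Case 3: $L,\Lop\notin\V_R$.} The minimum ideal $J$ of $F$ is a group. By (P2), $w_1\preceq a_0ub_0$ for some $a_0,b_0$. In Lemma \ref{lem:clifford}, substitute $a_0$ for $x$ and $ub_0$ for $y$. This takes $(xy)^N$ to the identity $1_J$ of $J$, and gives $a_0ub_0\preceq aub$, where $a1_J=1_J$. Thus $au\equiv u$ and $au'\equiv u'$. It follows that $ub\equiv aub\equiv u$, and so $u'b\equiv u'$, because $u'\in Fu$. This proves \eqref{eq:goal}.
\end{proof}

We can now finish the proof of Proposition \ref{prop:target}. Chains between words of $K$ stay in $K$. So, shrinking $Y$ and restricting $\rho$, we may assume that every letter of $Y$ occurs in a word of $K$. Choose $v_1,\dots,v_r\in K$ that together contain all the letters. The full word $z=v_1^N\cdots v_r^Nv_1$ belongs to $K$, since $z\mathrel\kappa v_1^{rN+1}\equiv v_1$.

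Let $w\in K$. If $u\equiv v$, then (P2) gives $cud\preceq a\,cvd\,b$ for any $c,d$ and suitable $a,b$. By induction along a chain from $w$ to $z$, it follows that $w\sqsubseteq czd$ for some $c,d$. The word $czd$ is full and lies in $K$. In proving $w\rightsquigarrow z$, we may therefore assume that $w$ is full.

Take a chain $w=g_0,\dots,g_l=z$. Then
$$
w,\quad g_0w^N,\ \dots,\ g_lw^N=zg_0^N,\ \dots,\ zg_l^N,\quad z
$$
is a chain of full words. By Lemma \ref{lem:cr}(1), its neighbouring words are $\mathcal L$-related or $\mathcal R$-related in $F$. The property $w\rightsquigarrow u$ passes along the $\equiv$-steps by definition, and along the $\rho$-steps by Lemma \ref{lem:step}. Hence $w\rightsquigarrow z$. This completes the proofs of Proposition \ref{prop:target} and Theorem \ref{th:proper}. \qed

\subsection{Proof of Theorem \ref{th:F}}
(2) $\Rightarrow$ (1) If $m\mathrel\theta n$, then $m$ and $n$ are joined by a sequence of pairs $(f(u),f(v))$ with $u\equiv v$. Hence $\fl{n}\leq\fl{n^k}=\fl{m^k}$. By Lemma \ref{lem:sigma}, $\fl{m^k}$ is the maximum element of the $\sigma$-class of $\fl m$.

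(1) $\Rightarrow$ (2) Apply Lemma \ref{lem:sigma}(4) to the free monoid on one letter $x$. It gives $k\geq0$ such that
\begin{equation}\label{eq:k}
x^k\equiv x,\quad\text{and}\quad x^j\preceq x^k\ \text{ whenever } x^j\equiv x.
\end{equation}
In particular, $x\preceq x^k$.

Let $u\equiv v$, let $y$ be a new letter, and put $U=yu$. Take disjoint copies $X_1,X_2,\dots$ of $X$, write $W_i$ for the copy over $X_i$ of a word $W$, and consider
$$
M=\langle\, X_1\cup X_2\cup\cdots\mid U_1=U_2=\cdots\,\rangle .
$$
By Lemma \ref{lem:sigma}(4), there is $n\in M$ such that $\fl{W_i}\leq\fl n$ for all $i$ and all words $W\equiv U$. Write $n$ as a product of generators, and choose $i$ so that none of them belongs to $X_i$. Define $f\colon M\to X^*$ as follows. On $X_i$ it erases the subscript. For $j\neq i$ it takes $y_j$ to $U$ and the other letters of $X_j$ to $1$. All the words $U_j$ are sent to $U$, so $f$ is well defined, and $f(n)=U^l$ for some $l\geq0$. By \eqref{eq:functor},
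$$
W\preceq U^l\quad\text{for all words } W\equiv U.
$$
In particular $U\equiv U^l$, and deleting all letters except $y$ gives $y\equiv y^l$. So $U^l\preceq U^k$ by \eqref{eq:k}. Taking $W=(yv)^k$, we obtain $(yv)^k\preceq(yu)^k$. Deleting $y$ gives $v^k\preceq u^k$, and by symmetry $u^k\preceq v^k$. \qed

\section{Special cases}\label{s:special}

\subsection{The case of balanced identities}
Call $p=q$ \emph{balanced} if each letter occurs equally often in $\bar p$ and $\bar q$. Admissible identities are balanced.

\begin{corollary}\label{cor:balanced}
For a set $R$ of balanced identities the following statements are equivalent:
\begin{enumerate}
\item $\FR_R(M)$ is proper for every $M$;
\item $\FR_R(M)$ is $F$-restriction for every $M$;
\item $R$ implies $\fl u=\fl v$ whenever $u\equiv v$.
\end{enumerate}
\end{corollary}

\begin{proof}
The relation $\equiv$ preserves length. So $\V_R$ is non-trivial and the words $a,b$ in (P2) are empty, which gives (1) $\Rightarrow$ (3). Theorem \ref{th:F} with $k=1$ gives (3) $\Rightarrow$ (2), and (2) $\Rightarrow$ (1) always holds.
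\end{proof}

Statement (3) says that every premorphism from $M$ satisfying $R$ factors through $M_R$.

\subsection{Examples}
The characteristic function $\chi_H$ of a submonoid $H$ is a premorphism to the semilattice $\{0,1\}$. We use such maps to show that certain identities are not implied by $R$.

\begin{example}
Let $R=\{\fl x\fl y=\fl y\fl x\}$ and $M=\{a,b\}^*$. The $\theta$-class of $ab$ is $\{ab,ba\}$, and \eqref{eq:edges} shows that $ab\mathrel{\theta_e}ba$ if and only if $e\leq([a][b])^+$. By Theorem \ref{th:coord}, the $\sigma$-class of $\fl{ab}$ consists of copies of the principal ideals generated by $[ab]^+$ and $[ba]^+$, glued along the ideal generated by $([a][b])^+$. Taking for $H$ the words of even length, we see that $[ab]^+[ba]^+\not\leq([a][b])^+$. So $\fl{ab}\not\sim\fl{ba}$, and $\FR_R(M)$ is not a partial action product of any semilattice by any monoid.
\end{example}

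The next two examples show that, for general $R$, no two of the statements in Corollary \ref{cor:balanced} are equivalent.

\begin{example}
Let $R=\{\fl x\leq\fl{x^2},\ \fl{(yxz)^2}=\fl{(yx^2z)^2}\}$. Then $\V_R$ is defined by $x=x^2$, and all $\FR_R(M)$ are $F$-restriction, by Theorem \ref{th:F} with $k=2$. If $H\subseteq X^*$ consists of the words of length different from $1$, then $\chi_H$ satisfies $R$. So $R$ does not imply $\fl x=\fl{x^2}$.
\end{example}

\begin{example}
Let $R=\{\fl{zxyt}=\fl{zyxt},\ \fl{x^2y}\leq\fl{x^3y}\}$. Here $u\equiv v$ means that $u$ and $v$ have the same letters and the same repeated letters. In that case $u\preceq vb$ and $v\preceq vb$, where $b$ is a high power of the product of the repeated letters. So (P1) and (P2) hold, while (P3) and (P4) are vacuous. Hence all $\FR_R(M)$ are partial action products.

They are not all $F$-restriction. Indeed, $x\equiv x^k$ forces $k=1$. But $R$ does not imply $\fl{x^2}=\fl{x^3}$, as is shown by the submonoid $H=\{x\}^*\setminus\{x,x^2\}$ of $\{x\}^*$.
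\end{example}

\begin{example}
Let $R$ consist of $\fl u\sim\fl v$ and $\fl u\leq\fl{uvu}$ for all identities $u=v$ of idempotent monoids. Then (P1) and (P2) hold, and $L\in\V_R$. For $H=\{1\}\cup xyX^*$, the map $\chi_H$ satisfies $R$. It shows that $xy\not\preceq x^2yb$ for every word $b$, although $xy\equiv x^2y$. So (P3) fails, and (P1) and (P2) alone do not suffice in Theorem \ref{th:proper}.
\end{example}

\subsection{The case of a finite set of identities}

\begin{theorem}\label{th:undec}
No algorithm decides, given a finite set $R$ of balanced identities, whether $\FR_R(M)$ is proper for every $M$. The same holds with `$F$-restriction' in place of `proper'.
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem, there is a finitely presented group with undecidable word problem. It is the fundamental group of a finite connected two-dimensional simplicial complex $\Delta$; see \cite[Chapters 11 and 12]{Ro}. Number the non-empty faces of $\Delta$ by $1,\dots,r$, and fix a vertex $o$. The faces are the vertices of the barycentric subdivision, whose edges are the proper inclusions $i\subset j$. It is undecidable whether a non-empty closed edge path $\omega$ at $o$ in this subdivision is null-homotopic. We construct from $\omega$ a finite set $R$ that satisfies Corollary \ref{cor:balanced}(3) exactly when $\omega$ is null-homotopic.

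Let $\ell_i$ be $0$, $2$ or $5$ according as the face $i$ has dimension $0$, $1$ or $2$. For $i\subset j$ put
$$
d_{ij}=c(\ell_j-\ell_i)+2^j-2^i .
$$
Then $d_{ij}+d_{jk}=d_{ik}$. As $c\to\infty$, each ratio of two of these numbers tends to $1$, $3/2$, $5/3$, $5/2$ or the inverse of one of them. We can thus fix an integer $c$ so that the $d_{ij}$ are distinct, all are at least $2$, and none divides another. Fix also an integer $n$ exceeding all $d_{ij}$.

Let $x,y,z,t$ be distinct letters, and put
$$
g_{ij}=\fl{x^{d_{ij}}},\qquad u=yx^ntz,\qquad v=ytx^nz.
$$
For each face $i$, let $\varepsilon_i$ be one of the terms $g_{ij}^+$ with $i\subset j$, or $g_{ki}^*$ with $k\subset i$. Let $g_\omega$ be the formal product read along $\omega$, where a step from $i$ up to $j$ contributes $g_{ij}$ and the reverse step contributes $g_{ij}^{-1}$. Using the formulas $geg^{-1}=(ge)^+$ and $g^{-1}eg=(eg)^*$ for idempotent $e$, write down a projection term $e_\omega$ that equals $g_\omega\fl u^+g_\omega^{-1}$ in every inverse monoid. Let $R$ consist of the balanced identities
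\begin{gather}
g_{ij}^+=\varepsilon_i,\quad g_{ij}^*=\varepsilon_j\quad(i\subset j),\qquad \fl u^+\leq\varepsilon_o,\label{eq:R1}\\
\fl v\leq\fl u,\qquad e_\omega\fl u\leq\fl v.\label{eq:R2}
\end{gather}
The variety $\V_R$ is defined by $x^nt=tx^n$.

\emph{Case 1: $\omega$ is null-homotopic.} Evaluate the terms in $\FI_R(X^*)$. For $i\subset j\subset k$ we have $g_{ij}g_{jk}\leq g_{ik}$. By \eqref{eq:R1}, both sides have the image $\varepsilon_i$ under $^+$, so they are equal. Also $g_{ij}g_{ij}^{-1}=\varepsilon_i$ and $g_{ij}^{-1}g_{ij}=\varepsilon_j$. These are the defining relations of the edge-path groupoid of the subdivision, and hence $g_\omega=\varepsilon_o$. By \eqref{eq:R1}, $e_\omega=\fl u^+$ in $\FI_R(X^*)$, and by Lemma \ref{lem:proj} the same holds in $\FR_R(X^*)$. Now \eqref{eq:R2} shows that $R$ implies $\fl u=\fl v$. Any two $\equiv$-related words are joined by a sequence of substitution instances of $(u,v)$ and $(v,u)$, so Corollary \ref{cor:balanced}(3) holds.

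\emph{Case 2: $\omega$ is not null-homotopic.} Let $\Omega$ consist of the non-empty faces of the universal cover of $\Delta$ and one more point $\infty$. Fix a lift $\tilde o$ of $o$. We define a map $\varphi$ from $\{a,b\}^*$ to the partial bijections of $\Omega$, composed from left to right, as follows:
\begin{itemize}
\item $\varphi(1)$ is the identity map;
\item $\varphi(a^{d_{ij}})$ is defined on the lifts of $i$, and takes each of them to the lift of $j$ containing it;
\item $\varphi(a^nb)$ is defined only at $\tilde o$, and takes it to $\infty$;
\item all other values are empty.
\end{itemize}
Apart from $\varphi(1)$, no value has $\tilde o$ in its range or $\infty$ in its domain. So the only non-empty products of two values at non-empty words are $\varphi(a^{d_{ij}})\varphi(a^{d_{jk}})=\varphi(a^{d_{ik}})$. Hence $\varphi$ is a premorphism.

We check \eqref{eq:R1} and \eqref{eq:R2} under a morphism $f\colon X^*\to\{a,b\}^*$. If $f(x)=1$, then all $g_{ij}$ take the value $1$ and $f(u)=f(v)$, so the identities hold. If $f(x)\notin\{1,a\}$, then all of $g_{ij}$, $\fl u$ and $\fl v$ take the empty value, by the choice of the $d_{ij}$ and $n$. The identities hold again.

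Let $f(x)=a$. The value of $\varepsilon_i$ is the identity map on the lifts of $i$, and the value of $\fl u$ is empty or equals $\varphi(a^nb)$. This gives \eqref{eq:R1}. If the value of $\fl v$ is non-empty, then $f(v)=a^nb$, so that $f(yt)=1$ and $f(u)=f(v)$. This gives the first identity in \eqref{eq:R2}. The value of $g_\omega$ takes $\tilde o$ to the end of the lift of $\omega$, which differs from $\tilde o$. So $e_\omega\fl u$ takes the empty value, which gives the second identity.

Thus $\varphi$ satisfies $R$. Since $a^nb\equiv ba^n$ and $\varphi(a^nb)\neq\varphi(ba^n)$, Corollary \ref{cor:balanced}(3) fails.
\end{proof}

\end{document}
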